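\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\begin{document}

\begin{center}
{\Large\bf The QCD evolution of the twist-4 term in $xF_3$:
a DGLAP equation for its quark-gluon part
and the extraction of $\alpha_s$}

\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The scale dependence of the twist-4 term $h/Q^2$ of the $xF_3$ structure
function, which is modelled in the extractions of $\alpha_s$ from the CCFR
data, is studied in the leading logarithmic approximation. It is shown that
only one quark-gluon operator contributes to the $n$-th moment, with the
coefficient $-n(n^2+3n+4)/(n+2)^2$, and that its evolution generates no
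other three-parton operator. Its anomalous dimension equals the twist-2 one
at spin $n+1$, for any number of colours and flavours. Thus $h(x,Q^2)$ is
the sum of a function which obeys a closed DGLAP-type equation and of a
remainder generated by four-parton correlations alone. When these
correlations are neglected, the use of this equation instead of a
$Q^2$-independent $h$ removes a bias from a three-scale analysis of the
moments $n=3,\dots,9$ and lowers the statistical error of $\ln\Lambda$ by
23--44\%. No new fit of the data is made.
\end{abstract}

\medskip
{\bf 1. Introduction.}

The structure function (SF) $xF_3$ of neutrino deep-inelastic scattering
(DIS) gives access to $\alpha_s$ without any knowledge of the gluon
distribution. Kataev, Parente and Sidorov \cite{KPS} analysed the CCFR data
\cite{CCFR} for this SF at the next-to-next-to-leading order (NNLO), adding
a twist-4 term $h/Q^2$. With $h$ taken from the infrared renormalon (IRR)
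model of Ref.\cite{DW} they found $\alpha_s(M_Z)=0.118\pm0.002\,(stat)$.
With a free function $h(x)$ they found $0.116^{+0.006}_{-0.007}\,(stat)$.
In the first fit the moments of $h$ evolve like those of twist 2. In the
second they do not evolve at all. The first of these assumptions was
identified in Ref.\cite{KPS} as a source of theoretical error.

The twist-2 side of the problem has since been carried to the N$^3$LO, first
approximately \cite{KPS2} and then through the calculation of the three-loop
coefficient function \cite{MVV} and of the four-loop splitting functions
\cite{GMSY}. The scale dependence of $h$ is still modelled. The global fits
of 2026 compare additive and multiplicative forms of it \cite{fits}.

The twist-4 operator product expansion (OPE) of $F_2$ and $F_L$ was derived
in Refs.\cite{SV,JS,BB}. The one-loop kernels are known both for the
four-parton (quasipartonic) operators \cite{BFLK} and for the remaining ones
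\cite{BMR}. However, they act on functions of several variables, and the size
of the mixing matrix grows with the moment number $n$. The evolution of the
DIS moments was worked out for $n=1$ \cite{SV,BK} and $n=2$ \cite{GMR}. At
twist 3 the analogous problem for $g_2$ reduces to one equation in the limit
of many colours \cite{ABH}. A closed evolution at twist 4 was anticipated in
Ref.\cite{GKRT} for $n\to\infty$, on the basis of the conjecture of
ultraviolet dominance.

To go beyond the models one needs to know

1) which quark-gluon operators enter the $n$-th moment of $xF_3$;

2) how this combination of operators is renormalized;

3) how its evolution affects the extraction of $\alpha_s$ with free twist-4
terms.

Below we solve the first two problems for all $n$, at finite $N_c$, and study
the third one analytically in a simplified setting. The closest earlier work
is that of Braun and Manashov \cite{BM}. They used the fact that the
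divergence of a conformal twist-2 operator is a quark-gluon operator with a
known anomalous dimension, and obtained in this way the kinematic power
corrections to off-forward reactions. A divergence has no forward matrix
element and does not contribute to DIS. We show that the operator which does
contribute is its partner under the duality rotation of the gluon field, and
that the one-loop helicity selection rules \cite{onshell} give both the same
anomalous dimension. To our knowledge the resulting evolution law has not
been given before.

\medskip
{\bf 2. The theoretical background of the twist-4 analysis.}

Consider the average of the neutrino and antineutrino SFs for massless
quarks, and write
\begin{equation}
xF_3=xF_3^{(2)}+\frac{h(x,Q^2)}{Q^2}+O(Q^{-4}),\qquad
h_n(Q^2)=\int_0^1x^{n-2}h(x,Q^2)\,dx ,
\end{equation}
where $xF_3^{(2)}$ contains twist 2 and the target mass corrections. The OPE
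describes the odd $n$. With $A_s=\alpha_s/(4\pi)$ and
$\mu\,dA_s/d\mu=-2\beta_0A_s^2$, the twist-2 moments behave at the leading
order (LO) as $A_s^{d_n}$, where
\begin{equation}
d_n=\frac{\gamma^{(0)}(n)}{2\beta_0},\qquad
\gamma^{(0)}(n)=4C_F\Big[S_1(n-1)+S_1(n+1)-\frac32\Big]
\label{gam}
\end{equation}
and $S_1(n)=\sum_{j=1}^n1/j$.

Let $z$ be a light-like vector, $P_\mu=iD_\mu$, $P_+=z\cdot P$ and
$\cG=\slashed P^2-P^2=\frac g2\sigma^{\mu\nu}G_{\mu\nu}$. We need the
operators
\begin{eqnarray}
O_n&=&\bar\psi\,\slashed z\,P_+^{n-1}\psi ,\nonumber\\
\cW_n&=&\frac1{2n}\sum_{k=0}^{n-1}
\bar\psi\,P_+^k\,\{\cG,\slashed z\}\,P_+^{n-1-k}\psi ,\label{ops}\\
\cB_n&=&\frac1{2n}\sum_{k=0}^{n-1}
\bar\psi\,P_+^k\,[\cG,\slashed z]\gamma_5\,P_+^{n-1-k}\psi ,\nonumber
\end{eqnarray}
summed over flavours. The anticommutator is proportional to
$z^\mu g\tilde G_{\mu\nu}\gamma^\nu\gamma_5$. The spin-averaged nucleon
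matrix elements are
\begin{equation}
\langle O_n\rangle=2m_n\,p_+^n,\qquad\langle\cW_n\rangle=2W_n\,p_+^n ,
\end{equation}
so that $m_n$ is the LO twist-2 moment of $F_3$.

We classify operators by the number $k$ of fields $\psi$, $\bar\psi$, $G$ in
them, and normalize them with the factor $g^{k-2}$. At twist 4 one has
$k\le4$. Commuting two covariant derivatives raises $k$ by one, and so do the
interaction terms of the equations of motion. Therefore, up to four-parton
operators, the fields of a three-parton operator can be treated as free.

The following known results will be used.

(i) An operator $\bar\psi\gamma_\mu(\gamma_5)D\dots D\psi$ equals, by the
equations of motion, a combination of the symmetric traceless conformal
twist-2 operators $\cO_m$ of spins $m\geq1$ and of their total derivatives,
plus operators with $k\ge3$. This is the decomposition of the product of two
free massless fields \cite{FF}. The divergence $\partial\cdot\cO_m$ vanishes
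in the free theory \cite{FGPG}, so it has $k\ge3$.

(ii) At one loop the non-singlet $\cO_m$, vector or axial, are renormalized
multiplicatively with the anomalous dimension $\gamma^{(0)}(m)$. The singlet
ones can mix in addition only with the two-gluon conformal operator of the
same spin and parities (see the review \cite{BKM}).

(iii) The one-loop mixing matrix $\Gamma$, defined by
$\mu\,dO/d\mu=-A_s\Gamma O$, does not lower $k$. Its part which preserves
$k$ is a sum of two-body kernels, given by the tree-level $2\to2$ scattering
amplitudes, and of diagonal terms (see Ref.\cite{onshell} and the explicit
QCD kernels of Ref.\cite{BMR}).

\medskip
{\bf 3 (a). The results of the operator analysis: the coefficient function
of the quark-gluon term.}

We determine the tree-level OPE up to four-parton operators and total
derivatives. For this it is enough to calculate its forward matrix element
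with all four-parton matrix elements put to zero and all others left
arbitrary. The coefficients of traceless operators do not depend on the
target mass, so we take $p^2=0$.

The charged current contains the left-handed fields $\psi_\alpha$,
$\bar\psi_\da$ only. We use the coordinates
\begin{equation}
\nu=y^{1\dot1},\quad s=y^{2\dot1},\quad\bar s=y^{1\dot2},\quad
\tau=y^{2\dot2},\qquad y^2=\nu\tau-s\bar s ,
\end{equation}
and write $V\cdot y=V_{\alpha\da}y^{\alpha\da}$,
$\hat y_{\alpha\da}=\partial y^2/\partial y^{\alpha\da}$ and
$\epsilon_{12}=\epsilon_{\dot1\dot2}=1$. We choose
$p_{\alpha\da}=\lambda_\alpha\tilde\lambda_\da$ with
$\lambda=\tilde\lambda=(1,0)$, so that $p\cdot y=\nu$. The self-dual and
anti-self-dual fields are defined by
\begin{equation}
[D_{\alpha\da},D_{\beta\db}]
=\epsilon_{\da\db}f_{\alpha\beta}+\epsilon_{\alpha\beta}\bar f_{\da\db}.
\end{equation}
The Dirac equations are $D_{1\da}\psi_2=D_{2\da}\psi_1$ and
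$D_{\alpha\dot1}\bar\psi_{\dot2}=D_{\alpha\dot2}\bar\psi_{\dot1}$. In the
absence of sources $f$ and $\bar f$ obey the same equations in each index.

{\it The three-parton matrix elements.} The twist-4, spin-$n$ part of
$\langle\bar\psi_\da(0)f_{\beta\gamma}(y_2)\psi_\alpha(y_3)\rangle$ contains
$n$ factors of $p$ and $n-1$ coordinates. The $n$ spinors $\tilde\lambda$
cannot be contracted with each other, so they saturate all $n$ dotted
indices. Hence this matrix element equals
$\tilde\lambda_\da C_{\beta\gamma\alpha}$, where $C$ depends on the
coordinates only through $w_i^\alpha=y_i^{\alpha\da}\tilde\lambda_\da$.

The free equations for $f$ and $\psi$ state that $C$ has no curl in $w_2$ and
$w_3$. Thus
$C_{\beta\gamma\alpha}=\partial^3K/\partial w_2^\beta\partial w_2^\gamma
\partial w_3^\alpha$. Each homogeneous component of $K$ can be taken
proportional to that of $w_2^\beta w_2^\gamma w_3^\alpha
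C_{\beta\gamma\alpha}$. So $K$ is a scalar of degree $n+2$ in the $w_i$ and
of degree $n$ in $\lambda$, which means that
\begin{equation}
K=\epsilon_{\alpha\beta}w_2^\alpha w_3^\beta\;K_0(\nu_2,\nu_3)
\end{equation}
with a homogeneous polynomial $K_0$ of degree $n$.

After the differentiation put $y_3=y$, $y_2=uy$ and
$\partial K_0/\partial\nu_2=\nu^{n-1}\phi(u)$. With
$w_\alpha=\epsilon_{\alpha\beta}w^\beta=(s,-\nu)$ and the identity
$\nu\epsilon_{\beta\alpha}=\lambda_\alpha w_\beta-\lambda_\beta w_\alpha$
we get
\begin{eqnarray}
C_{\beta\gamma\alpha}&=&\nu^{n-2}\Big[(w_\beta\lambda_\gamma
+w_\gamma\lambda_\beta)\lambda_\alpha X
-w_\alpha\lambda_\beta\lambda_\gamma Y\Big],\label{C}\\
X&=&n\phi-u\phi',\qquad Y=2\phi+u\phi' .\nonumber
\end{eqnarray}
In particular $C_{121}=-\nu^{n-1}X$ and $C_{112}=\nu^{n-1}Y$. Let
$\Phi=\int_0^1\phi\,du$ and $\Phi_1=\int_0^1u\phi\,du$. Then
$X+Y=(n+2)\phi$, and integration by parts gives
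\begin{equation}
\int_0^1(1-u)Y\,du=\Phi,\qquad
\int_0^1(1-u)X\,du=(n+1)\Phi-(n+2)\Phi_1 .
\label{int}
\end{equation}
In the same way
$\langle\bar\psi_\da(0)\bar f_{\db\dg}(uy)\psi_\alpha(y)\rangle
=\lambda_\alpha\bar C_{\db\dg\da}$. Here $\bar C$ follows from Eq.(\ref{C})
by exchanging dotted and undotted spinors and replacing $\phi(u)$ by a second
polynomial $\bar\phi(v)$, $v=1-u$. This defines $\bar X(v)$, $\bar Y(v)$,
$\bar\Phi$ and $\bar\Phi_1$.

{\it The two-quark matrix element.} Through twist 4 its spin-$n$ part is
\begin{equation}
\langle\bar\psi_\da(0)[0,y]\psi_\alpha(y)\rangle
=\lambda_\alpha\tilde\lambda_\da\,\nu^{n-1}(a_0+a\,y^2)
+b\,\hat y_{\alpha\da}\,\nu^n ,
\end{equation}
where $[0,y]$ is the straight Wilson line and $a_0$ is of twist 2. In the
Fock--Schwinger gauge centred at $0$ one has $D_\mu=\partial_\mu+\cA_\mu$
with $\cA_\mu(y)=\int_0^1du\,u\,y^\rho[D_\rho,D_\mu](uy)$. On the line
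$s=\bar s=\tau=0$ this gives $\cA_{1\dot1}=0$ and
\begin{equation}
\big(\cA_{1\dot2},\ \cA_{2\dot1},\ \cA_{2\dot2}\big)
=\nu\int_0^1du\,u\,\big(f_{11},\ \bar f_{\dot1\dot1},\
f_{12}+\bar f_{\dot1\dot2}\big).
\end{equation}
Multiply $D_{1\dot1}\psi_2-D_{2\dot1}\psi_1=0$ by $\bar\psi_{\dot2}(0)$, and
$D_{1\dot2}\psi_2-D_{2\dot2}\psi_1=0$ by $\bar\psi_{\dot1}(0)$. The matrix
elements on this line are
\begin{equation}
(n+2)b=\int_0^1du\,u\bar Y=\bar\Phi,\qquad
a+2b=\int_0^1du\,u\,(X+Y+\bar X).
\end{equation}
Next multiply
$D_{1\dot1}\bar\psi_{\dot2}-D_{1\dot2}\bar\psi_{\dot1}=0$ at the origin by
$\psi_2(y)$, and centre the gauge at $y$. The derivative of $\bar\psi$ acts
on the matrix element as $-\partial/\partial y$, and
$\cA_{1\dot2}(0)=-\nu\int_0^1du\,(1-u)f_{11}$. This gives
$(n+2)b=-\int_0^1(1-u)Y\,du=-\Phi$. Denoting $\Theta=\Phi_1-\bar\Phi_1$ and
using Eq.(\ref{int}), we arrive at
\begin{equation}
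\bar\Phi=-\Phi,\qquad b=-\frac{\Phi}{n+2},\qquad
a=(n+2)\Theta-(n+1)\Phi+\frac{2\Phi}{n+2}.
\label{ab}
\end{equation}

{\it The product of the currents.} For
$J_{\alpha\da}=\bar\psi_\da\psi_\alpha$ (flavour labels are omitted) the
handbag term of $J_{\alpha\da}(0)J_{\beta\db}(y)$ is
$\bar\psi_\da(0)S_{\alpha\db}\psi_\beta(y)$. The other tree-level terms
contain four quark fields. The terms of the propagator $S$ with two field
strengths, or with $D^\mu G_{\mu\nu}$, also give four-parton operators. The
rest is, up to normalization and with Wilson lines implied \cite{BB},
\begin{equation}
S_{\alpha\db}=\frac{\hat y_{\alpha\db}}{y^4}+\frac1{y^2}\int_0^1du\,
y^{\gamma\dg}\Big[u\,\epsilon_{\gamma\alpha}\bar f_{\dg\db}(uy)
-(1-u)\,\epsilon_{\dg\db}f_{\gamma\alpha}(uy)\Big].
\label{S}
\end{equation}
The signs can be verified as follows. To first order in a source-free field
the scalar propagator is $[0,y]/y^2$. For $\bar f=0$ one obtains $S$ by
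applying $D_{\alpha\db}$ to its first argument, and for $f=0$ by applying
$-D_{\alpha\db}$ to the second one \cite{BCCL}.

Take the momentum transfer $q$ without transverse components. The two
transverse amplitudes are the Fourier transforms of
$T_T=\langle\bar\psi_{\dot1}S_{2\dot2}\psi_1\rangle$ and
$T_T'=\langle\bar\psi_{\dot2}S_{1\dot1}\psi_2\rangle$. The longitudinal one
comes from $T_L=\langle\bar\psi_{\dot2}S_{2\dot2}\psi_2\rangle$. The gluon
term of Eq.(\ref{S}) drops out of $T_T'$ and $T_L$, because
$\lambda_2=\tilde\lambda_{\dot2}=0$. Since
$w^\gamma C_{\gamma21}=-\nu^nX$, its contribution to $T_T$ is
\begin{equation}
\frac{\nu^n}{y^2}\int_0^1du\,\big[(1-u)X-u\bar X\big]
=\frac{\nu^n}{y^2}\big[2(n+1)\Phi-(n+2)\Theta\big].
\end{equation}
In the sum with $a\nu^n/y^2$ the quantity $\Theta$ cancels, and we are left
with
\begin{eqnarray}
T_T&=&a_0\frac{\nu^n}{y^4}+\frac{n^2+3n+4}{n+2}\,\Phi\,\frac{\nu^n}{y^2}
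+b\,\frac{\tau\nu^{n+1}}{y^4},\label{T}\\
T_T'&=&b\,\frac{\tau\nu^{n+1}}{y^4},\qquad
T_L=b\,\frac{\nu^{n+2}}{y^4}.\nonumber
\end{eqnarray}
Of the $2n$ coefficients of $\phi$ and $\bar\phi$ only the combination
$\Phi$ survives.

Let $\omega=2p\cdot q/Q^2$. The transform of $1/y^2$ with $e^{-iq\cdot y}$
is proportional to $1/q^2$. The factor $\nu$ acts on it as
$ip\cdot\partial_q$, and $\nu/y^4=-\frac12p\cdot\partial_y(1/y^2)$. Up to a
common factor this gives
\begin{equation}
\frac{\nu^n}{y^4}\to i^n(n-1)!\,\omega^n,\qquad
\frac{\nu^n}{y^2}\to-\frac4{Q^2}\,i^nn!\,\omega^n .
\label{FT}
\end{equation}
The transform of $\tau\nu^{n+1}/y^4=-\nu^{n+1}\partial_\nu(1/y^2)$ is a
derivative of $q_{1\dot1}/q^2=1/(4q_{2\dot2})$ with respect to $q_{1\dot1}$,
and vanishes. So $T_T$ alone determines both $F_3$ and $2F_1$. The crossed
graph selects the odd powers of $\omega$ in $F_3$, at both twists alike. The
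coefficient of $\omega^n$ is the $n$-th moment.

It remains to identify $\Phi$. On solutions of the Dirac equation
$\cG\psi=D^2\psi$ and $\bar\psi\cG=D^2\bar\psi$, where
$D^2=2\{D_{1\dot1},D_{2\dot2}\}-2\{D_{2\dot1},D_{1\dot2}\}$. Hence
\begin{equation}
(\cG\psi)_1=4(f_{11}\psi_2-f_{12}\psi_1),\qquad
(\bar\psi\cG)_{\dot1}=-4(\bar\psi_{\dot2}\bar f_{\dot1\dot1}
-\bar\psi_{\dot1}\bar f_{\dot1\dot2}).
\label{G}
\end{equation}
The Taylor expansions of $\bar\psi(0)\slashed z\psi(z)$ and
$\frac12\int_0^1du\,\bar\psi(0)\{\cG(uz),\slashed z\}\psi(z)$ contain $O_n$
and $\cW_n$ with the same coefficient $(-i)^{n-1}/(n-1)!$. For $z$ along the
$\nu$ axis the left-handed parts of their matrix elements are $a_0\nu^n$ and
$2(n+2)(\Phi-\bar\Phi)\nu^n$. By parity the right-handed parts are equal to
these. Therefore $W_n/m_n=4(n+2)\Phi/a_0$, and Eqs.(\ref{T}),(\ref{FT}) give
our first result:
\begin{equation}
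\boxed{\;h_n=-c_nW_n+\mbox{four-parton terms},\qquad
c_n=\frac{n(n^2+3n+4)}{(n+2)^2}\;}
\label{res1}
\end{equation}

The same calculation yields $F_L$ and $F_2=2xF_1+F_L$. Unit polarization
vectors supply the factor $2$ to $T_T$ and the factor $16/(\omega^2Q^2)$ to
$T_L$, which describes $F_L/(2x)$. Up to four-parton terms, and with the
appropriate flavour content of $W_n$,
\begin{equation}
h_n^{F_L}=\frac{4n(n+1)}{(n+2)^2}\,W_n,\qquad
h_n^{F_2}=-\frac{n^2(n-1)}{(n+2)^2}\,W_n .
\label{FL}
\end{equation}
These formulae pass the following checks:
\begin{itemize}
\item $c_1=8/9$ is the known coefficient of the twist-4 correction to the
Gross--Llewellyn Smith sum rule \cite{SV,BK};
\item $h_1^{F_2}=0$, as the Adler sum rule requires;
\item the coefficients of $nW_n$ in Eq.(\ref{FL}) are
$4\int_0^1d\xi\,\xi^{n+1}(1+\ln\xi)$ and
$-1+\int_0^1d\xi\,\xi^{n+1}(5+6\ln\xi)$. Both convolution kernels and their
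relative weight agree with Eq.(20) of Ref.\cite{GKRT}, which was obtained
from the OPE of Ref.\cite{BB}.
\end{itemize}

\medskip
{\bf 3 (b). The results of the operator analysis: the anomalous dimension
and the evolution equation.}

Let $U$ be the space of twist-4, spin-$n$ operators with $k\ge3$, taken
modulo four-parton operators and modulo total derivatives of operators with
$k\ge3$. By (iii) the matrix $\Gamma$ acts on $U$. Note that the divergence
of a two-field operator is not set to zero in $U$.

{\it The operator $\cB_n$ is an eigenvector.} From
$2P_+=\{\slashed z,\slashed P\}$ one has
$2[\slashed P,P_+]=[\cG,\slashed z]$. The Dirac equations then give
\begin{equation}
i\partial^\mu\big(\bar\psi\gamma_\mu\gamma_5P_+^n\psi\big)
=\bar\psi\,[\slashed P,P_+^n]\,\gamma_5\psi=n\,\cB_n .
\label{div}
\end{equation}
Apply the decomposition (i) to the operator in the round brackets. Its terms
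with $k\ge3$ contribute total derivatives, which vanish in $U$. The other
terms give derivatives of the $\cO_m$ with spin $n$ and dimension $n+4$. The
only such structures are
\begin{equation}
\partial_+^{\,n-m}\partial^2\cO_m\quad(m\le n),\qquad
\partial_+^{\,n+1-m}(\partial\cdot\cO_m)\quad(m\le n+1),
\end{equation}
where the free indices are contracted with $z$. An $\epsilon$-tensor cannot
be saturated by $z$, $\partial$ and a symmetric tensor, so by parity all
these $\cO_m$ are axial.

The operators of the first family are linearly independent already in the
free theory. Since $\cB_n$ and the second family vanish there, the first
family is absent. The operators of the second family with $m\le n$ are total
derivatives of operators with $k\ge3$. Hence $\cB_n$ is a numerical multiple
of $\partial\cdot\cO_{n+1}$ in $U$.

For odd $n$ the axial operator $\cO_{n+1}$ is odd under charge conjugation.
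It cannot mix with two gluons even when summed over flavours. So (ii) gives
\begin{equation}
\Gamma\,\cB_n=\gamma^{(0)}(n+1)\,\cB_n\qquad\mbox{in }U .
\label{GB}
\end{equation}

{\it Helicity conservation.} Define the linear map $\eta$ on $U$ which
multiplies a product of three fields by its total helicity. We count $+1$ for
$f$, $-1$ for $\bar f$, $+\frac12$ for a quark field with an undotted index
and $-\frac12$ for one with a dotted index. The free equations of motion and
the total derivatives respect this grading, so $\eta$ is well defined. All
tree-level $2\to2$ amplitudes of massless QCD, including those of
annihilation, conserve the total helicity. By (iii), $\Gamma\eta=\eta\Gamma$
on $U$.

According to Eq.(\ref{G}), $\cG(1-\gamma_5)/2$ contains only $f$, and
$\cG(1+\gamma_5)/2$ only $\bar f$. The helicities of the two quark fields in
Eq.(\ref{ops}) cancel. Thus $\eta$ acts on these operators as the
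substitution $\cG\to-\cG\gamma_5$, under which
\begin{equation}
[\cG,\slashed z]\gamma_5\ \to\
-\cG\gamma_5\slashed z\gamma_5+\slashed z\cG\gamma_5\gamma_5
=\{\cG,\slashed z\}.
\end{equation}
This means that $\eta\,\cB_n=\cW_n$. Applying $\eta$ to Eq.(\ref{GB}) we find
$\Gamma\,\cW_n=\gamma^{(0)}(n+1)\cW_n$ in $U$.

{\it The evolution equation.} Let $R_n$ be the column of the forward matrix
elements of the four-parton operators of spin $n$. Total derivatives have no
forward matrix elements, and we obtain our second result:
\begin{equation}
\boxed{\;\mu\frac{dW_n}{d\mu}
=-A_s\Big[\gamma^{(0)}(n+1)\,W_n+\Gamma_n^{34}R_n\Big],\qquad
\mu\frac{dR_n}{d\mu}=-A_s\Gamma_n^{44}R_n\;}
\label{res2}
\end{equation}
The constant matrices $\Gamma_n^{34}$ and $\Gamma_n^{44}$ describe the mixing
with and among the four-parton operators \cite{BFLK,BMR}. We do not need
their explicit form. The coefficient functions at $\mu=Q$ contain no
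logarithms, so Eqs.(\ref{res1}),(\ref{res2}) give, in the leading logarithmic
approximation,
\begin{equation}
h_n(Q^2)=\hat h_n(Q^2)+r_n(Q^2),\qquad
\hat h_n(Q^2)=-c_nW_n(Q_0^2)
\bigg[\frac{\alpha_s(Q^2)}{\alpha_s(Q_0^2)}\bigg]^{d_{n+1}} .
\label{sol}
\end{equation}
Here $r_n$ is a homogeneous linear function of $R_n(Q_0^2)$ alone. The odd
moments determine a function on $(0,1)$, and
$\int_0^1\xi^nP(\xi)d\xi=-\gamma^{(0)}(n+1)/4$ for the usual kernel
$P(\xi)=C_F[(1+\xi^2)/(1-\xi)]_+$. Therefore
\begin{equation}
\boxed{\;\frac{\partial\hat h(x,Q^2)}{\partial\ln Q^2}
=\frac{\alpha_s(Q^2)}{2\pi}\int_x^1d\xi\;\xi\,P(\xi)\,
\hat h\Big(\frac x\xi,Q^2\Big)\;}
\label{res3}
\end{equation}
In other words, $\hat h(x,Q^2)/x^2$ evolves like a non-singlet quark
distribution.

Several comments are in order.
\begin{enumerate}
\item Neither large $N_c$ nor large $n$ was used in
Eqs.(\ref{res2})--(\ref{res3}), and nothing was assumed about the nucleon.

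\item If the four-parton correlations vanish at one scale, they vanish at all
scales, and then $h=\hat h$. For $n=1$ there are no four-parton operators, so
$h_1=\hat h_1$ always.

\item The proof also covers the non-singlet parts of $F_2$ and $F_L$ in
Eq.(\ref{FL}). For their singlet parts $n$ is even, and $\cO_{n+1}$ has a
gluon partner $\cO^g_{n+1}$. The pair $\eta\,\partial\cdot\cO_{n+1}$,
$\eta\,\partial\cdot\cO^g_{n+1}$ then evolves in $U$ with the $2\times2$
{\it polarized} twist-2 matrix at spin $n+1$.

\item For $n=1$ we get $\gamma^{(0)}(2)=64/9$, which is the known value
\cite{SV,BK}. The same argument without $\gamma_5$ in Eq.(\ref{div}) applies
to the twist-4 operator of the polarized sum rules. With the conservation of
the total energy-momentum tensor it gives $64/9$ for the non-singlet operator
and $64/9+4n_f/3$ for the singlet one. Both agree with the direct
calculations of Refs.\cite{SV,KUKY}.
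\end{enumerate}

\medskip
{\bf 4. The question of the extraction of $\alpha_s$ with free twist-4
terms.}

In this Section, and only here, we neglect the four-parton correlations.
Equation (\ref{res3}) then has as many free parameters as a
$Q^2$-independent $h(x)$, so the two descriptions can be compared directly.
We do this in the simplest setting in which $\Lambda$ and a free twist-4 term
can be separated.

Suppose that one moment, corrected for the target mass, is measured at three
scales $t_i=\ln(Q_i^2/\Lambda_0^2)$ with independent relative errors
$\sigma$. Let $L_i$ be the logarithm of its ratio to $t_i^{-d_n}$, and let
$\ell=\ln(\Lambda^2/\Lambda_0^2)$. At the LO, and to first order in $\ell$
and in the twist-4 amplitude $H$,
\begin{equation}
L_i=const+\frac{d_n\ell}{t_i}+He_i,\qquad e_i=t_i^{\,\kappa}\exp(-t_i).
\end{equation}
The additive form, used in the free fit of Ref.\cite{KPS}, has $\kappa=d_n$.
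The multiplicative form $h_n\propto m_n$, used in the IRR fit, has
$\kappa=0$. Equation (\ref{sol}) gives instead
\begin{equation}
\kappa=d_n-d_{n+1}=-\frac{2C_F}{\beta_0}\Big(\frac1n+\frac1{n+2}\Big).
\label{kappa}
\end{equation}
Introduce
\begin{equation}
\rho=\frac{e_2-e_3}{e_1-e_2},\qquad
\rho_0=\frac{t_2^{-1}-t_3^{-1}}{t_1^{-1}-t_2^{-1}},\qquad
N=d_n(t_1^{-1}-t_2^{-1}).
\end{equation}
Eliminating the constant and $H$, we find $\ell$ and its standard deviation:
\begin{equation}
\ell=\frac{(L_2-L_3)-\rho\,(L_1-L_2)}{N(\rho_0-\rho)},\qquad
\Delta\ell=\frac{\sigma\sqrt{2(1+\rho+\rho^2)}}{N\,|\rho_0-\rho|}.
\label{err}
\end{equation}
Let a star mark the quantities calculated with Eq.(\ref{kappa}). If the data
follow this law but are analysed with another $\rho$, the result is displaced
by
\begin{equation}
\delta\ell=-\frac{\rho-\rho^*}{\rho_0-\rho}\,\ell_H,\qquad
\ell_H=\frac{H(e_1^*-e_2^*)}{N}.
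\label{bias}
\end{equation}
Here $\ell_H$ is the displacement which one would get from the first two
points by ignoring twist 4 altogether.

In Table 1 these formulae are evaluated for $t_i=4,\ 5.5,\ 7$. For
$\Lambda_0=0.3$ GeV this corresponds to $Q^2\approx5,\ 22,\ 99$ GeV$^2$,
inside the CCFR range. One has $\rho_0=4/7$, and $\rho=e^{-3/2}=0.223$ for
the multiplicative form.

\begin{center}
\begin{tabular}{||r|c|c|c|c|c|c|c||}\hline
$n$&$d_n$&$d_{n+1}$&$\rho_{add}$&$\rho^*$&
$\Delta\ell^*/\Delta\ell_{add}$&$\delta\ell_{add}/\ell_H$&
$\delta\ell_{mult}/\ell_H$\\ \hline
3&0.667&0.837&0.281&0.211&0.77&$-0.24$&$-0.04$\\
5&0.971&1.080&0.314&0.215&0.68&$-0.38$&$-0.02$\\
7&1.174&1.255&0.338&0.217&0.62&$-0.52$&$-0.02$\\
9&1.327&1.392&0.358&0.218&0.56&$-0.65$&$-0.01$\\ \hline
\end{tabular}
\end{center}
{\bf Table 1.} The twist-2 and quark-gluon twist-4 exponents for four
flavours, with the errors and displacements of $\ln\Lambda^2$ given by
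Eqs.(\ref{err}),(\ref{bias}).

\medskip
Within this setting Table 1 shows the following.
\begin{itemize}
\item The statistical error of $\ln\Lambda$ is smaller by 23--44\% than with
a $Q^2$-independent $h$. The evolved term falls faster with $Q^2$, and is
therefore easier to distinguish from a change of $\Lambda$.
\item Leaving $h$ free does not make the result model independent. The
additive form subtracts too much, and displaces $\ln\Lambda^2$ in the
opposite direction by 24--65\% of $\ell_H$.
\item The multiplicative form is accurate to 4\% of $\ell_H$. Of the two
scale dependences used in Ref.\cite{KPS}, it is the one close to the true
evolution of the quark-gluon term.
\end{itemize}

The neglect of $R_n$ is stable under the evolution, but it is not justified
by a small parameter. It can be tested, since by Eq.(\ref{FL}) the
combination $4(n+1)h_n^{F_2}+n(n-1)h_n^{F_L}$ contains four-parton terms
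only. The renormalon ambiguities of $F_2$ and $F_L$ have equal signs at large
$n$ \cite{GKRT} and do not cancel in this combination. The IRR model
therefore includes four-parton terms, and Eq.(\ref{res3}) should not be read
as a derivation of that model.

\medskip
{\bf Conclusion}

We have derived the LO scale dependence of the quark-gluon twist-4
contribution to $xF_3$ for all moments and for finite $N_c$. The OPE selects
one operator at each spin. Up to four-parton operators it is an eigenvector
of the mixing matrix, with the eigenvalue $\gamma^{(0)}(n+1)$. The
three-parton part of the twist-4 problem is thus reduced to
Eq.(\ref{res3}), which is no harder to use in a fit than the twist-2
evolution.

We have not refitted the CCFR data and give no new value of $\alpha_s(M_Z)$.
The gain shown in Table 1 refers to an idealized measurement without
four-parton correlations. The size of these correlations, and the two-loop
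corrections, to which our helicity argument does not apply, remain to be
determined.

\end{document}
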